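\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\noindent}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\X}{\mathcal{X}_T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf A short proof of extinction and convergence for a viscous
Hamilton--Jacobi equation with Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benachour and Dabuleanu proved that, in a bounded convex domain, every
solution of $u_t-\Delta u=a|\nabla u|^p$ with Neumann boundary condition
becomes constant in finite time if $0<p<1$, and converges uniformly to a
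constant if $p\ge1$. We give an elementary proof which uses no gradient
estimate and treats all $p>0$ at once. A single comparison of
$u(t,x)-2u(t,y)$ with a quadratic polynomial in $|x-y|$ shows that the
oscillation of $u$ loses a quarter of its value in an explicit time. The
theorem then follows by summing a geometric series, with an explicit
extinction time and an exponential rate.
\end{abstract}

\section{Introduction and main results}

This note is concerned with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=a|\nabla u|^p&\mbox{in }(0,\infty)\times\Omega,\\
\partial u/\partial\nu=0&\mbox{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=\mu_0&\mbox{in }\Omega.
\end{array}\right.
\end{equation}
Throughout, $a\in\rr\setminus\{0\}$, $p>0$, $\mu_0\in C(\Ob)$, and
$\Omega\subset\rr^N$ is a bounded convex open set of class $C^3$, with
diameter $d$ and outward unit normal $\nu$.

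For the equation in $\rr^N$, gradient estimates of Bernstein type were
obtained in \cite{BL,GGK}, and extinction in finite time for $a<0$,
$p<1$ was studied in \cite{BLS,BLSS}. The large time behaviour under
Dirichlet conditions is described in \cite{BDL}.

For the Neumann problem, Benachour and Dabuleanu \cite[Theorem 1.3]{BD}
proved that $\nabla u$ vanishes after a finite time if $p<1$, and that
$u$ tends to a constant if $p\ge1$. They regularize the equation and
derive two Bernstein estimates. Following \cite{BLS,BLSS}, they then
combine these with a Morrey inequality to obtain a second order
differential inequality for a weighted time integral of the oscillation.
For $p>1$, Dom\'{\i}nguez-de-Tena and Souplet \cite{DS} later removed the
convexity assumption and found the optimal exponential rate. Their proof
uses a Bernstein estimate, parabolic regularity, an invariance principle
and semigroup estimates, and it does not cover $p\le1$.

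Here we prove the theorem of \cite{BD} using only the first and second
derivative tests at a maximum point. The equation is never
differentiated, regularized or integrated in this proof.

\medskip
We write $Pv=v_t-\Delta v$. For $T>0$, $\X$ denotes the set of
$v\in C([0,T]\times\Ob)$ such that $v_t$, $\nabla v$, $D^2v$ are
continuous on $(0,T]\times\Ob$ and $\partial v/\partial\nu=0$ on
$(0,T]\times\partial\Omega$. A \emph{solution} of \eqref{P} is required
to belong to $\X$ for every $T$; the solutions of \cite{BD} do. We set
$Q_{\tau,T}=(\tau,T)\times\Omega$ and
$$M(t)=\max_{\Ob}u(t,\cdot),\qquad m(t)=\min_{\Ob}u(t,\cdot),\qquad
\omega(t)=M(t)-m(t).$$

\begin{teo}\label{main}
Let $u$ be a solution of \eqref{P}. There is $c\in\rr$ such that the
following holds.
\begin{itemize}
\item[$i)$] If $0<p<1$, then $u(t,x)=c$ for all $x\in\Ob$ and
$t\ge T^*$, where
$$T^*=\frac{(4d)^p\,\omega(0)^{1-p}}
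{|a|\,(2^{1-p}-1)\,\bigl(1-(3/4)^{1-p}\bigr)}.$$
\item[$ii)$] For every $p>0$ and $t\ge0$,
$$\|u(t)-c\|_\infty\le\omega(t)\le(3/4)^{t/d^2-1}\,\omega(0).$$
\item[$iii)$] Let $p\ge1$ and $\omega(0)>0$. Fix $\gamma>2p+1$ and set
$$\alpha=\frac{1+\gamma-p}{2+\gamma-2p},\qquad
I(t)=\int_t^\infty(s-t)\,\omega(s)^\gamma\,ds.$$
There is $C=C(p,\gamma,d,\omega(0))>0$ such that
$\omega(t)\le\bigl(8f(t/2)/t^2\bigr)^{1/\gamma}$ for all $t>0$, where
$$f(t)=\left\{\begin{array}{ll}
I(0)\,e^{-t/C}&\mbox{if }p=1,\\[1mm]
\bigl(I(0)^{1-\alpha}+(\alpha-1)t/C\bigr)^{-1/(\alpha-1)}&\mbox{if }p>1.
\end{array}\right.$$
\end{itemize}
\end{teo}

Part $iii)$ is the rate exactly as it is stated in \cite{BD}, where $I$
is called $y$ and $\gamma=N(\beta+1)>2p+1$. It is only algebraic for
$p>1$. We include it so that Theorem \ref{main} contains
\cite[Theorem 1.3]{BD} in full.

The proof doubles the space variable, a method which goes back to
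Kruzhkov \cite{K} and to Ishii and Lions \cite{IL}; see also \cite{PP}.
We use it in the form given by Andrews and Clutterbuck \cite{AC}, who
treat Neumann conditions in convex domains. At a maximum of
$u(t,x)-u(t,y)-\varphi(t,|x-y|)$ the two gradient terms cancel. Their
method therefore already gives exponential decay, but in that form it
cannot detect extinction. If $u(t,y)$ is replaced by $2u(t,y)$, a term of
size $|a|\,|2^{1-p}-1|\,\varphi_r^p$ survives, and it can be given the
favourable sign. Such a weight is also a known device: Ley and Nguyen
\cite{LN} use one to bound oscillations for superlinear Hamiltonians on
the torus. What we add is the observation that the weight, with one
explicit barrier, \emph{contracts} the oscillation, in a time of order at
most $\omega^{1-p}$ when $p<1$.

\begin{rem}\rm
The weak solutions with measure or $L^q$ data considered in
\cite[Corollary 1.6]{BD} are classical for $t>0$. That corollary thus
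follows from Theorem \ref{main}, applied from any positive time.
\end{rem}

Theorem \ref{main} concerns an arbitrary solution, and its proof needs no
existence theory. As a complement, we show that the same lemmas give the
other theorem of \cite{BD}, with smaller constants.

\begin{teo}\label{wp}
Problem \eqref{P} has a unique solution. For some $\delta\in(0,1)$ it
belongs to $C^{1+\delta/2,2+\delta}(\overline{Q_{\tau,T}})$ whenever
$0<\tau<T$. The function $M$ is nonincreasing, $m$ is nondecreasing, and
for $t>s\ge0$,
\begin{align}
\|\nabla u(t)\|_\infty&\le\frac{\omega(s)}{2\sqrt{\pi(t-s)}},\label{g1}\\
\|\nabla u(t)\|_\infty&\le
\left(\frac{\max\{p,1\}\;\omega(s)}{|a|\,p\,|1-p|\,(t-s)}\right)^{1/p}
\quad\mbox{if }p\ne1.\label{g2}
\end{align}
\end{teo}

Section 2 contains three forms of the maximum principle, and Section 3
the proof of Theorem \ref{main}. These two sections rely on no outside
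result. Theorem \ref{wp} is proved in Section 4, which is not needed for
Theorem \ref{main}.

\section{Preliminary results}

The convexity of $\Omega$ is used through the inequality
\begin{equation}\label{conv}
(x-y)\cdot\nu(x)\ge0\qquad(x\in\partial\Omega,\ y\in\Ob),
\end{equation}
which is strict if $y\in\Omega$. The first lemma disposes of the boundary
by a standard perturbation (compare \cite{BD,Li}). In it, $D$ denotes
differentiation in all the space variables.

\begin{lemma}\label{l1}
Let $k\in\{1,2\}$ and let $Z(t,x_1,\dots,x_k)$ be continuous on
$[0,T]\times\Ob^k$. Suppose that all the maximum points of $Z$ lie in a
relatively open set $U\subset(0,T]\times\Ob^k$ on which $Z_t$, $DZ$,
$D^2Z$ are continuous, and on which $\nu(x_j)\cdot\nabla_{x_j}Z\le0$
whenever $x_j\in\partial\Omega$. Then, at one of the maximum points,
\begin{equation}\label{test}
Z_t\ge0,\qquad DZ=0,\qquad D^2Z\le0.
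\end{equation}
\end{lemma}

\begin{pf}
Fix $z\in\Omega$ and let $X_\eps$ be a maximum point of
$Z_\eps=Z-\eps\sum_j|x_j-z|^2$. Along a sequence $\eps\searrow0$,
$X_\eps$ tends to a maximum point of $Z$, so $X_\eps\in U$ eventually. If
a component $x_j$ of $X_\eps$ were on $\partial\Omega$, then \eqref{conv}
would give $\nu(x_j)\cdot\nabla_{x_j}Z_\eps<0$, and moving $x_j$ inward
would increase $Z_\eps$. Hence $X_\eps\in(0,T]\times\Omega^k$, so
$Z_\eps$ satisfies \eqref{test} at $X_\eps$. Let $\eps\searrow0$.
\end{pf}

\begin{lemma}\label{l2}
Let $H\in C(\rr^N)$ and let $v,w\in\X$ satisfy $Pv\le H(\nabla v)$ and
$Pw\ge H(\nabla w)$. Then $v-w\le\max_{\Ob}\,(v(0)-w(0))$. In particular,
for a solution of \eqref{P}, $M$ is nonincreasing and $m$ is
nondecreasing.
\end{lemma}

\begin{pf}
Let $Z=v-w-\eps t$ with $\eps>0$. If $Z$ had no maximum point at $t=0$,
Lemma \ref{l1} would give a point where $\nabla v=\nabla w$ and
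$0\le PZ\le-\eps$. So $Z\le\max Z(0,\cdot)$, and we let $\eps\searrow0$.
For the last claim, compare $u(s+\cdot)$ with constants.
\end{pf}

The next lemma is the two-point computation of \cite{AC}, written for two
different functions.

\begin{lemma}\label{l3}
Let $v,w\in\X$ and $\varphi\in C^2([0,T]\times[0,d])$ with
$\varphi_r\ge0$. Suppose that
$$Z(t,x,y)=v(t,x)-w(t,y)-\varphi(t,|x-y|)$$
is nonpositive for $t=0$ and for $x=y$, but is positive somewhere in
$[0,T]\times\Ob^2$. Then there is a point where $Z>0$ and where, with
$r=|x-y|$ and $e=(x-y)/r$,
\begin{equation}\label{two}
\nabla v(t,x)=\nabla w(t,y)=\varphi_r\,e,\qquad
Pv(t,x)-Pw(t,y)\ge\varphi_t-4\varphi_{rr}.
\end{equation}
\end{lemma}

\begin{pf}
The maximum points lie in $U=\{t>0,\ x\ne y\}$. There, \eqref{conv} gives
$\nu(x)\cdot\nabla_xZ=-\varphi_r\,e\cdot\nu(x)\le0$ if
$x\in\partial\Omega$, and
$\nu(y)\cdot\nabla_yZ=\varphi_r\,e\cdot\nu(y)\le0$ if
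$y\in\partial\Omega$. By Lemma \ref{l1}, \eqref{test} holds at a maximum
point, and $DZ=0$ is the first part of \eqref{two}.

Complete $e_1=e$ to an orthonormal basis $(e_i)$. Moving $(x,y)$ in the
direction $(e_1,-e_1)$ changes $r$ at the constant speed $2$, while the
directions $(e_i,e_i)$, $i\ge2$, leave $r$ unchanged. Adding the second
derivatives of $Z$ in these $N$ directions, we get
$\Delta v(t,x)-\Delta w(t,y)\le4\varphi_{rr}$. Together with $Z_t\ge0$,
this is the second part of \eqref{two}.
\end{pf}

\section{Proof of Theorem \ref{main}}

Set $b=|a|\,|2^{1-p}-1|$. The theorem rests on the following contraction
property.

\begin{prop}\label{key}
Let $s\ge0$ and $K=\omega(s)>0$. Then
$$\omega(s+T)\le\frac34\,K,\qquad\mbox{where}\quad
\frac1T=\frac1{d^2}+\frac{b\,K^{p-1}}{(4d)^p}.$$
\end{prop}

\begin{pf}
Replacing $u$ by $-u$ changes the sign of $a$ and preserves $\omega$. So
we may assume $a(1-p)\ge0$, that is, $b=a(2^{1-p}-1)$. After shifting
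time and adding a constant, we may also assume $s=0$ and $m(0)=0$. Then
$0\le u\le K$ by Lemma \ref{l2}. We claim that on $[0,T]\times\Ob^2$
\begin{equation}\label{claim}
u(t,x)-2u(t,y)\le\varphi(t,|x-y|),\qquad
\varphi(t,r)=K\Bigl(1-\frac tT\Bigr)+K\,\frac{r(3d-r)}{4d^2}.
\end{equation}
This holds for $t=0$, since $u(0,x)-2u(0,y)\le K$. It holds for $x=y$,
since $-u\le0$. Moreover, for $0\le r\le d$,
$$\varphi_r\ge\frac K{4d},\qquad
\varphi_t-4\varphi_{rr}=-\frac KT+\frac{2K}{d^2}
=\frac K{d^2}-b\Bigl(\frac K{4d}\Bigr)^p.$$
If \eqref{claim} failed, we could apply Lemma \ref{l3} to $v=u$ and
$w=2u$. Since $Pv=a|\nabla v|^p$ and $Pw=2^{1-p}a|\nabla w|^p$,
\eqref{two} would give
$$\frac K{d^2}-b\Bigl(\frac K{4d}\Bigr)^p\le a(1-2^{1-p})\,\varphi_r^p
=-b\,\varphi_r^p\le-b\Bigl(\frac K{4d}\Bigr)^p,$$
which is absurd. So \eqref{claim} holds, and at $t=T$ it yields
$M(T)-2m(T)\le\varphi(T,d)=K/2$. Adding $M(T)\le K$, we obtain
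$2\omega(T)\le3K/2$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}:}
By Lemma \ref{l2} the intervals $[m(t),M(t)]$ are nested. Let $c$ be a
point common to all of them. Then $\|u(t)-c\|_\infty\le\omega(t)$, and
$\omega$ is nonincreasing.

$i)$ Let $p<1$ and $A=(4d)^p/b$. In Proposition \ref{key} we have
$T\le AK^{1-p}$. Set $K_n=(3/4)^n\omega(0)$, $t_0=0$ and
$t_{n+1}=t_n+AK_n^{1-p}$. By induction, $\omega(t_n)\le K_n$ for all $n$.
Since
$$t_n\le A\sum_{j\ge0}K_j^{1-p}=T^*,$$
we get $\omega(T^*)=0$. Hence $u=c$ for $t\ge T^*$.

$ii)$ In Proposition \ref{key} we also have $T\le d^2$. Thus
\begin{equation}\label{geo}
\omega(s+d^2)\le\tfrac34\,\omega(s)\qquad\mbox{for all }s\ge0,
\end{equation}
the case $\omega(s)=0$ being trivial. Iterating \eqref{geo} gives $ii)$.

$iii)$ This is only a rewriting of \eqref{geo}. If $h\ge0$ is
nonincreasing and $h(s+d^2)\le\frac34h(s)$ for all $s$, then
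$\int_t^\infty h\le4d^2h(t)$. This applies to $h=\omega^\gamma$, and then
to $h(t)=\int_t^\infty\omega^\gamma=-I'(t)$. Therefore
$$I\le-4d^2I'\le B:=16d^4\omega(0)^\gamma.$$
Note that $\alpha=1$ if $p=1$ and $\alpha>1$ if $p>1$. So
$I^\alpha\le B^{\alpha-1}I\le-CI'$ with $C=4d^2B^{\alpha-1}$, and
integration gives $I\le f$. Finally, as in \cite{BD},
$$\frac{t^2}8\,\omega(t)^\gamma\le
\int_{t/2}^t\Bigl(s-\frac t2\Bigr)\omega(s)^\gamma\,ds
\le I(t/2)\le f(t/2).\eqno\Box$$

\section{Proof of Theorem \ref{wp}}

Uniqueness and the monotonicity of $M$ and $m$ are given by Lemma
\ref{l2}. For the gradient estimates it is enough to take $s=0$. We write
$K=\omega(0)$.

\step{First step: estimate \eqref{g1}.}
We argue as in \cite{AC}, for any $u\in\X$ with $Pu=H(\nabla u)$ and any
continuous $H$. For $\eps,\tau>0$ let
$$\varphi(t,r)=K\,\mathrm{erf}\Bigl(\frac r{4\sqrt{t+\tau}}\Bigr)
+\eps(1+t),\qquad
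\mathrm{erf}(z)=\frac2{\sqrt\pi}\int_0^ze^{-\xi^2}d\xi.$$
Then $\varphi_t-4\varphi_{rr}=\eps$. Since $u(0,\cdot)$ is uniformly
continuous, the inequality $u(t,x)-u(t,y)\le\varphi(t,|x-y|)$ holds at
$t=0$ for all small $\tau$. It is trivial for $x=y$. It then holds
everywhere, for otherwise Lemma \ref{l3} with $v=w=u$ would give
$0\ge\eps$. Letting $\tau\searrow0$ and then $\eps\searrow0$, and using
$\mathrm{erf}(z)\le2z/\sqrt\pi$, we obtain \eqref{g1}.

\step{Second step: estimate \eqref{g2}.}
As in the Bernstein arguments of \cite{BL,GGK,BD}, we change the unknown.
Fix $\sigma>0$. After changing the sign of $u$ if necessary and adding a
constant, we may assume $a(1-p)>0$ and $\sigma\le u\le R:=K+\sigma$. Let
$\theta=\min\{1,1/p\}$ and $v=G(u)$, where $G'(u)=u^{-\theta}$. Then
$$Pv=\theta u^{\theta-1}|\nabla v|^2+a\,u^{\theta(p-1)}|\nabla v|^p.$$
Regard the two coefficients as functions of $v$, using $du/dv=u^\theta$.
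The first is nonincreasing. The second has derivative
$$a\theta(p-1)u^{\theta p-1}\le-\kappa,\qquad
\kappa:=|a|\,\theta\,|1-p|\,R^{\theta p-1}.$$
Let $\varphi(t,r)=L(t)r+\eps$ with $L(t)=(p\kappa(t+\tau))^{-1/p}$, so
that $L'=-\kappa L^{p+1}$. As before, the inequality
$v(t,x)-v(t,y)\le\varphi(t,|x-y|)$ holds for $x=y$, and at $t=0$ for all
small $\tau$. If it failed elsewhere, Lemma \ref{l3} with $w=v$ would
give a point where $v(t,x)-v(t,y)>Lr$, both gradients have length $L$,
and
$$L'r\le Pv(t,x)-Pv(t,y)\le-\kappa L^p\bigl(v(t,x)-v(t,y)\bigr)
<-\kappa L^{p+1}r=L'r.$$
This is impossible. Letting $\tau\searrow0$ and then $\eps\searrow0$, we
get $|\nabla v|\le(p\kappa t)^{-1/p}$. Hence
$|\nabla u|\le R^\theta(p\kappa t)^{-1/p}$, which becomes \eqref{g2} as
$\sigma\searrow0$.

\step{Third step: existence.}
We use two classical facts, valid for every $\delta\in(0,1)$.
\begin{itemize}
\item[(A)] Let $F\in C_c^\infty(\rr^N)$ and $\psi\in C^{2+\delta}(\Ob)$
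with $\partial\psi/\partial\nu=0$. For every $T$, the Neumann problem
$Pv=F(\nabla v)$, $v(0)=\psi$ has a solution in
$C^{1+\delta/2,2+\delta}(\overline{Q_{0,T}})$
\cite[Chapter V, \S7]{LSU}.
\item[(B)] Let $v\in\X$ and $0<\tau<\tau'<T$. With
$C=C(\Omega,\delta,\tau,\tau',T)$,
\begin{align*}
\|\nabla v\|_{C^{\delta/2,\delta}(\overline{Q_{\tau',T}})}
&\le C\bigl(\|v\|_{L^\infty(Q_{\tau,T})}
+\|Pv\|_{L^\infty(Q_{\tau,T})}\bigr),\\
\|v\|_{C^{1+\delta/2,2+\delta}(\overline{Q_{\tau',T}})}
&\le C\bigl(\|v\|_{L^\infty(Q_{\tau,T})}
+\|Pv\|_{C^{\delta/2,\delta}(\overline{Q_{\tau,T}})}\bigr).
\end{align*}
These are the linear $L^q$ and Schauder estimates, localized in time
\cite[Chapters II and IV]{LSU}, \cite[Chapter VII]{L}.
\end{itemize}
Let $\mu_n$ be the value at time $1/n$ of the solution of the Neumann
heat equation with initial value $\mu_0$. It is an admissible $\psi$ in
(A), and $\mu_n\to\mu_0$ uniformly. Take $\chi\in C_c^\infty(\rr^N)$
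equal to $1$ near $0$, and set
$$H_n(\xi)=a\,\chi(\xi/n)\bigl((|\xi|^2+n^{-2})^{p/2}-n^{-p}\bigr).$$
Then $H_n(0)=0$. On each ball, the $H_n$ converge uniformly to $a|\xi|^p$
and are uniformly H\"older continuous with exponent $\min\{p,1\}$.

Let $u_n$ be given by (A) with $F=H_n$ and $\psi=\mu_n$; by Lemma
\ref{l2} it is unique, hence defined for all times. By Lemma \ref{l2} and
the first step, $u_n$ and $\nabla u_n$ are bounded on each $Q_{\tau,T}$,
$\tau>0$, uniformly in $n$. So is $Pu_n=H_n(\nabla u_n)$. Applying the
two estimates in (B) in turn, we find that $(u_n)$ is bounded in each
$C^{1+\delta/2,2+\delta}(\overline{Q_{\tau,T}})$, with
$\delta=\frac12\min\{p,1\}$. By Ascoli's theorem, a subsequence converges
for $t>0$ to a function $u$ of this class which satisfies the equation
and the boundary condition in \eqref{P}.

It remains to check the initial condition. For fixed $k$, the number
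$C_k=\sup_n\|\Delta\mu_k+H_n(\nabla\mu_k)\|_\infty$ is finite. Comparing
$u_n$ with $\mu_k\pm C_kt$ by Lemma \ref{l2} gives
$\|u_n(t)-\mu_k\|_\infty\le\|\mu_n-\mu_k\|_\infty+C_kt$. Hence
$$\|u(t)-\mu_0\|_\infty\le2\|\mu_0-\mu_k\|_\infty+C_kt
\qquad\mbox{for all }k,$$
and $u(t)\to\mu_0$ uniformly as $t\searrow0$. \hfill$\Box$

\end{document}
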